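\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\newcommand{\etal}{et~al.}
\newcommand{\lin}[2]{\ell(#1,#2)}
\newcommand{\drawpoints}[1]{\foreach \idx/\hgt/\side in {#1}
  {\node[circle,fill,inner sep=1.3pt,label=\side:{$p_{\idx}$}] at (\idx,\hgt) {};}}
\newcommand{\drawz}[2]{\node[circle,draw,fill=white,inner sep=1.3pt,label=#2:{$z$}] at (#1) {};}

\title{A Short Proof of the $6n/7$ Bound for Plane Covering Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal path \emph{covers} a point set if it passes through all of its points, and it is \emph{plane} if it does not cross itself. Akitaya \etal\ (ESA 2025) showed that any $n$ points in the plane can be covered by a plane path with at most $\lceil 6n/7\rceil$ segments, and that such a path can be found in $O(n\log n)$ time. We give a short, self-contained proof of this theorem. The idea is that a left-to-right path on which no segment can be saved directly must be a zigzag, and in a zigzag it is easy to skip points and go back for them. The proof has four cases, and collinear points need no separate treatment.
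\end{abstract}

\section{Introduction}

How many straight segments are needed to pass through a given set of points without lifting the pen? The nine-dot puzzle~\cite{Loyd} is the best-known instance of this question, and it shows that it can pay to turn away from the given points. The question also arises in routing machines for which turns are costly~\cite{SW}.

Let $P$ be a finite planar point set. A polygonal path that contains $P$ is a \emph{covering path} for $P$; its vertices may be placed anywhere. We call a path \emph{plane} if it has no self-intersection. The following question goes back to Mori\'c~\cite{DO,DGKT}.

\begin{question}
Let $\pi(n)$ be the least $k$ such that any $n$ points in the plane have a plane covering path with at most $k$ segments. How large is $\pi(n)$?
\end{question}

Joining the points in sorted order uses $n-1$ segments. Dumitrescu, Gerbner, Keszegh, and T\'oth~\cite{DGKT} proved that a constant fraction of these, namely $1/601\,080\,391$, can always be saved. They also proved that $\pi(n)\ge(5n-4)/9$. Biniaz~\cite{Biniaz} raised the fraction to $1/22$. Akitaya \etal~\cite{Akitaya} raised it to $1/7$, obtaining $\pi(n)\le\lceil 6n/7\rceil$. We know of no better bound, and of no other proof of this one.

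\subsection{Our Contributions}

We give a simpler proof of the theorem of Akitaya \etal, including its $O(n\log n)$ running time. The proof uses no outside results. It yields $\lfloor 6n/7\rfloor$ segments, so the rounding improves slightly while the constant stays the same.

\paragraph*{Simplicity and relation to earlier proofs.}
All three earlier proofs cut the point set into vertical slabs and save segments inside each slab, and so does ours. The way we join slabs at shared points is that of Biniaz~\cite{Biniaz}, who saves one segment among 23 points. We also use the known device of covering four points of a cup or a cap by two segments~\cite{DGKT,Biniaz}. Paths that extend a segment and then double back appear in~\cite{Akitaya}. In particular, the path of our Case~2 has a counterpart in Case~1 of that paper.

What is new is the way the saving is found. Akitaya \etal\ classify five points by the size of their convex hull, and then subdivide according to where various rays and neighboring points fall. This leads to fifteen illustrated configurations, besides symmetric ones. Collinear triples are left to an argument along the lines of Biniaz's. We look only at the turns of the left-to-right path. Unless a segment can be saved at once, these turns alternate. From then on there is no branching: each attempt to save a segment either succeeds or fixes the orientations that the next attempt needs, and the fourth attempt cannot fail. One observation verifies that all the paths that double back are plane.

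\subsection{Related Problems and Results}

When the path may cross itself, $n/2+O(n/\log n)$ segments are enough~\cite{DGKT}, and finding a covering path with the fewest segments is NP-hard~\cite{AMP}. For plane covering \emph{trees}, the worst-case number of edges is at least $(9n-4)/17$~\cite{DGKT} and at most $\lceil 4n/5\rceil$~\cite{Biniaz}. Computing any plane covering path takes $\Omega(n\log n)$ time in the algebraic decision tree model~\cite{DGKT}, so the running time below cannot be improved in that model.

\section{The Algorithm}

This section is devoted to the proof of the following theorem. A single point counts as a path with no segments.

\begin{theorem}\label{thm:main}
Any set of $n\ge1$ points in the plane has a plane covering path with at most $\lfloor 6n/7\rfloor$ segments, and one can be computed in $O(n\log n)$ time. In particular, $\pi(n)\le\lceil 6n/7\rceil$.
\end{theorem}

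The algorithm sorts the points and applies the next lemma to consecutive groups of eight.

\begin{lemma}\label{lem:eight}
Let $p_0,\dots,p_7$ be points with strictly increasing $x$-coordinates. They are covered by a plane path with six segments from $p_0$ to $p_7$ whose other vertices lie strictly between the vertical lines through $p_0$ and $p_7$. The path can be found in constant time.
\end{lemma}

\paragraph*{Preliminaries.}
We write $\lin{p}{q}$ for the line through $p$ and $q$, and $x(p)$ for the $x$-coordinate of $p$. The words \emph{above}, \emph{below}, \emph{left}, and \emph{right} are meant strictly. A path is \emph{monotone} if the $x$-coordinate strictly increases along it. Monotone paths are plane.

For $i<j<k$, let the sign $[i,j,k]$ be $+$, $-$, or $0$ according as $p_j$ lies above, below, or on the segment $p_ip_k$. Note that
\[
[i,j,k]=+ \quad\Longleftrightarrow\quad p_k \text{ is below } \lin{p_i}{p_j}
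\quad\Longleftrightarrow\quad p_i \text{ is below } \lin{p_j}{p_k},
\]
and likewise for $-$ and ``above''. For $a<b<c<d$, call the quadruple $(a,b,c,d)$ \emph{convex} if $[a,b,c]$ and $[b,c,d]$ are both nonnegative or both nonpositive. Such a quadruple is a cap or a cup, with collinear points allowed. If a quadruple is not convex, then its two signs are nonzero and opposite.

\begin{observation}\label{obs:shortcut}
If $(a,b,c,d)$ is convex, then $\lin{p_a}{p_b}$ and $\lin{p_c}{p_d}$ have a common point $z$ with $x(p_b)\le x(z)\le x(p_c)$. Hence the monotone path $(p_a,z,p_d)$ covers $p_a,p_b,p_c,p_d$.
\end{observation}

\begin{proof}
Say both signs are nonnegative. Then $p_b$ is on or below $\lin{p_c}{p_d}$, and $p_c$ is on or below $\lin{p_a}{p_b}$. So the difference between the heights of the two lines vanishes somewhere in $[x(p_b),x(p_c)]$.
\end{proof}

We call $(p_a,z,p_d)$ the \emph{shortcut} of the quadruple. The second observation tells us when a path may double back. It also holds with ``above'' and ``below'' exchanged throughout.

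\begin{observation}\label{obs:back}
Let $u$ be left of $v$. Let $F$ be a monotone path that starts left of $u$ and ends at $v$, and let $G$ be a monotone path that starts at $u$ and ends right of $v$. Suppose that
\begin{enumerate}
\item[(i)] $F$ passes above $u$, and its vertices right of $u$ and left of $v$ are above $uv$;
\item[(ii)] $G$ passes below $v$, and its vertices right of $u$ and left of $v$ are below $uv$.
\end{enumerate}
Then the path that follows $F$, then $vu$, then $G$ is plane. Moreover, \textup{(i)} holds if $F$ ends with the shortcut of $(a,b,c,d)$, and $u$ is right of $p_a$ and below both $\lin{p_a}{p_b}$ and $\lin{p_c}{p_d}$.
\end{observation}

\begin{proof}
The three pieces can meet only over the interval $[x(u),x(v)]$. There, by piecewise linearity, $F$ is above $uv$ except at $v$, and $G$ is below $uv$ except at $u$. This proves the first claim.

For the second, the shortcut lies in the union of the two lines, so it passes above $u$. The only vertex to check is $z$, which lies on $\lin{p_c}{p_d}$ to the left of $v=p_d$. This line passes above $u$ and through $v$, so $z$ is above $\lin{u}{v}$.
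\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm,font=\small]
\begin{scope}
\draw[thick] (0,0.5)--(1,1.5)--(2,0)--(3.5,2.25)--(5,0)--(6,1.2)--(7,0.6);
\drawpoints{0/0.5/below,1/1.5/above,2/0/below,3/1.5/left,4/1.5/right,5/0/below,6/1.2/above,7/0.6/below}
\drawz{3.5,2.25}{above}
\node at (3.5,-1.3) {(a) Case 1, $i=2$};
\end{scope}
\begin{scope}[shift={(9.5,0)}]
\draw[thick] (0,1.2)--(1,2)--(2.412,0.588)--(5,2.4)--(4,-0.2)--(6,0)--(7,1.2);
\drawpoints{0/1.2/below,1/2/above,2/1/left,3/1/above,4/-0.2/below,5/2.4/above,6/0/below,7/1.2/above}
\drawz{2.412,0.588}{below}
\node at (3.5,-1.3) {(b) Case 2, $i=1$};
\end{scope}
\begin{scope}[shift={(0,-5.2)}]
\draw[thick] (0,1)--(1,2.2)--(2.867,-0.227)--(6,0.4)--(3,2.1)--(5,2.2)--(7,1.6);
\drawpoints{0/1/below,1/2.2/above,2/0.9/left,3/2.1/above,4/0/below,5/2.2/above,6/0.4/below,7/1.6/below}
\drawz{2.867,-0.227}{below}
\node at (3.5,-1.3) {(c) Case 3, $i=1$};
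\end{scope}
\begin{scope}[shift={(9.5,-5.2)}]
\draw[thick] (0,0.9)--(1.579,2.637)--(4,0.7)--(2,0)--(6,-0.2)--(5,2.1)--(7,1);
\drawpoints{0/0.9/below,1/2/left,2/0/below,3/1.5/above,4/0.7/right,5/2.1/above,6/-0.2/below,7/1/below}
\drawz{1.579,2.637}{above}
\node at (3.5,-1.3) {(d) Case 4};
\end{scope}
\end{tikzpicture}
\caption{The four paths. Each covers eight points with six segments.}
\label{fig:cases}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:eight}]
We use the first of the following cases that applies; see Figure~\ref{fig:cases}. In each case $z$ is the middle vertex of the shortcut of the named quadruple. Each path consists of this shortcut and the four remaining points, so it has six segments and covers all eight points. Its inner vertices have $x$-coordinates in $[x(p_1),x(p_6)]$. Thus only planarity needs checking.

\paragraph*{Case 1.} \emph{$(i,i+1,i+2,i+3)$ is convex for some $i\in\{0,\dots,4\}$.}
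Take the monotone path
\[(p_0,\dots,p_i,\ z,\ p_{i+3},\dots,p_7).\]

If Case~1 does not apply, then the signs $[j-1,j,j+1]$, for $1\le j\le6$, are nonzero and alternate. After a reflection in the $x$-axis, if necessary, the points form the zigzag
\begin{equation}\label{eq:zigzag}
[j-1,j,j+1]=+ \ \text{ for odd } j, \qquad [j-1,j,j+1]=- \ \text{ for even } j.
\end{equation}
Rotating the plane by $180^\circ$ and renaming $p_j$ as $p_{7-j}$ exchanges above with below and odd with even, so it preserves~\eqref{eq:zigzag}. We call this the \emph{half-turn}. A path for the half-turned points gives a path for the original ones, so we try Cases~2 and~3 on both.

\paragraph*{Case 2.} \emph{$(i,i+1,i+2,i+4)$ is convex for some $i\in\{0,1,2\}$.}
Take the path
\[(p_0,\dots,p_i,\ z,\ p_{i+4},\ p_{i+3},\ p_{i+5},\dots,p_7).\]
Apply Observation~\ref{obs:back} with $u=p_{i+3}$ and $v=p_{i+4}$. Between $u$ and $v$, the path $F$ runs along $p_{i+2}p_{i+4}$ and the path $G$ runs along $p_{i+3}p_{i+5}$. For odd $i$, \eqref{eq:zigzag} says that the first segment passes above $u$ and the second passes below $v$. For even $i$ both relations are reversed. So the path is plane.

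If Case~2 does not apply, then $[i+1,i+2,i+4]$ is opposite to $[i,i+1,i+2]$ for $i=0,1,2$. This gives the first row below, and the half-turn gives the second:
\begin{equation}\label{eq:short}
\begin{aligned}
[1,2,4]&=-, &\qquad [2,3,5]&=+, &\qquad [3,4,6]&=-,\\
[3,5,6]&=+, &\qquad [2,4,5]&=-, &\qquad [1,3,4]&=+.
\end{aligned}
\end{equation}
As in~\eqref{eq:zigzag}, each sign is $+$ exactly when the middle index is odd.

\paragraph*{Case 3.} \emph{$(i,i+1,i+3,i+5)$ is convex for some $i\in\{0,1\}$.}
Take the path
\[(p_0,\dots,p_i,\ z,\ p_{i+5},\ p_{i+2},\ p_{i+4},\ p_{i+6},\dots,p_7).\]
For $i=0$, apply Observation~\ref{obs:back} with $u=p_2$ and $v=p_5$. Since $[0,1,2]=[2,3,5]=+$, the point $p_2$ is below both $\lin{p_0}{p_1}$ and $\lin{p_3}{p_5}$, which gives~(i). Since $[4,5,6]=+$ and $[2,4,5]=-$, the segment $p_4p_6$ passes below $p_5$ and the vertex $p_4$ is below $p_2p_5$, which gives~(ii). For $i=1$, add one to every index; by \eqref{eq:zigzag} and~\eqref{eq:short}, all four signs are reversed. So the path is plane.

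If Case~3 does not apply, then $(1,2,4,6)$ is not convex, and $[1,2,4]=-$ forces $[2,4,6]=+$. By the half-turn, $[1,3,5]=-$. Since $(0,1,3,5)$ is not convex either, $[0,1,3]=+$.

\paragraph*{Case 4.} \emph{None of the above.}
Now $[0,1,3]=[1,3,4]=+$, so $(0,1,3,4)$ is convex. Take the path
\[(p_0,\ z,\ p_4,\ p_2,\ p_6,\ p_5,\ p_7).\]
A vertical line between $p_4$ and $p_5$ meets it only once, on $p_2p_6$, so we may apply Observation~\ref{obs:back} to the two sides separately.
\begin{itemize}
\item On the left, $u=p_2$ and $v=p_4$. Since $[0,1,2]=[2,3,4]=+$, the point $p_2$ is below both $\lin{p_0}{p_1}$ and $\lin{p_3}{p_4}$. Since $[2,4,6]=+$, the segment $p_2p_6$ passes below $p_4$.
\item On the right, $u=p_5$ and $v=p_6$. The segment $p_2p_6$ passes below $p_4$, and $p_4p_6$ passes below $p_5$, so $p_2p_6$ passes below $p_5$. Since $[5,6,7]=-$, the segment $p_5p_7$ passes above $p_6$.
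\end{itemize}
So this path is plane as well.

Finding the case and its path takes a constant number of orientation tests and one intersection of lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the points lexicographically as $q_0,\dots,q_{n-1}$. Choose $\varepsilon>0$ so that $\varepsilon$ times the vertical extent of the set is less than every positive difference $x(q_{j+1})-x(q_j)$. After the shear $(x,y)\mapsto(x+\varepsilon y,y)$, the $x$-coordinates are strictly increasing. The shear and its inverse preserve plane covering paths.

Write $n-1=7m+r$ with $0\le r\le6$. Apply Lemma~\ref{lem:eight} to $q_{7t},\dots,q_{7t+7}$ for $t=0,\dots,m-1$, and finish with the monotone path $(q_{7m},\dots,q_{n-1})$. These paths lie in consecutive vertical slabs and touch the slab boundaries only at their endpoints. Their concatenation is therefore a plane covering path. The number of its segments is
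\[
6m+r \;=\; n-1-\left\lfloor\frac{n-1}{7}\right\rfloor \;=\; \left\lceil\frac{6(n-1)}{7}\right\rceil \;=\; \left\lfloor\frac{6n}{7}\right\rfloor .
\]
Sorting takes $O(n\log n)$ time, and everything else takes $O(n)$ time.
\end{proof}

\section{Open Problems}

The bounds $(5n-4)/9\le\pi(n)\le\lfloor 6n/7\rfloor$ are still far apart. A version of Lemma~\ref{lem:eight} with seven points and five segments would give $5n/6+O(1)$, but Akitaya \etal~\cite{Akitaya} describe a configuration for which they found no such path. In our proof, Case~1 saves a segment on the spot unless the points zigzag. It would be interesting to know whether long zigzags allow more than one saving per seven points.

\begin{thebibliography}{9}

\bibitem{Akitaya}
H.~A. Akitaya, G.~Aloupis, A.~Biniaz, P.~Bose, J.-L. De~Carufel, C.~Gavoille, J.~Iacono, L.~Kleist, M.~Smid, D.~Souvaine, and L.~Theocharous.
An improved bound for plane covering paths.
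In \emph{33rd European Symposium on Algorithms (ESA)}, LIPIcs 351, 75:1--75:10, 2025. arXiv:2507.06477.

\bibitem{AMP}
E.~M. Arkin, J.~S.~B. Mitchell, and C.~D. Piatko.
Minimum-link watchman tours.
\emph{Information Processing Letters}, 86(4):203--207, 2003.

\bibitem{Biniaz}
A.~Biniaz.
Improved bounds for covering paths and trees in the plane.
In \emph{39th International Symposium on Computational Geometry (SoCG)}, LIPIcs 258, 19:1--19:15, 2023. arXiv:2303.04350.

\bibitem{DO}
E.~D. Demaine and J.~O'Rourke.
Open problems from CCCG 2010.
In \emph{23rd Canadian Conference on Computational Geometry (CCCG)}, 2011.

\bibitem{DGKT}
A.~Dumitrescu, D.~Gerbner, B.~Keszegh, and C.~D. T\'oth.
Covering paths for planar point sets.
\emph{Discrete \& Computational Geometry}, 51(2):462--484, 2014. arXiv:1303.0262.

\bibitem{Loyd}
S.~Loyd.
\emph{Cyclopedia of Puzzles}.
Lamb Publishing Company, 1914.

\bibitem{SW}
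C.~Stein and D.~P. Wagner.
Approximation algorithms for the minimum bends traveling salesman problem.
In \emph{8th Conference on Integer Programming and Combinatorial Optimization (IPCO)}, 2001.

\end{thebibliography}
\end{document}
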